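# Newman's formula for every Lyapunov exponent of a product of large i.i.d. matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study products of $N$ independent $n\times n$ matrices with i.i.d. subgaussian entries, which may be discrete. For every $k$, the $k$-th finite-time Lyapunov exponent concentrates within $O(k\log^{10}n/n^2)$ of its Gaussian value, for $N$ up to $\exp(cn(n-k+1))$. In general neither the error (apart from logarithms) nor the range (apart from $c$) can be improved.

## 1. Introduction

Let $\xi$ be real with $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb P(|\xi|>x)\le 2e^{-x^2/K^2}$. Let $A,A_1,A_2,\dots$ be independent $n\times n$ matrices with i.i.d. entries distributed as $\xi/\sqrt n$. Write $s_1\ge s_2\ge\cdots$ for singular values, and put
$$B_N=A_N\cdots A_1,\qquad \lambda_k(N)=\frac1N\log s_k(B_N),\qquad d=n-k+1 .$$
For Gaussian $\xi$, Newman [Ne] showed that $\lambda_k(N)$ converges as $N\to\infty$ to
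$$\mu_k=\mathbb E\log\frac{\chi_d}{\sqrt n}=\frac12\big(\log 2+\psi(d/2)-\log n\big)=\frac12\log\frac dn+O(1/d),$$
where $\psi$ is the digamma function.

### Previous results

Nguyen [Ng] treated three exponents for general subgaussian $\xi$.

- For $\varepsilon\ge 1/n$, both $\lambda_1$ and $\lambda_2$ are $O(\varepsilon+1/N)$, except with probability $C^n[e^{-cNn\min(\varepsilon,\varepsilon^2)}+Nn^{-cn}]$.
- For fixed $\varepsilon>0$, $\lambda_n\ge-(\frac12+\varepsilon)\log n$, except with probability $C^ne^{-N/2}+Nn^{-\omega(1)}$.

He noted that this does not separate $\lambda_1$ from $\lambda_2$, and left the upper bound for $\lambda_n$ open.

The limiting empirical law of the exponents was found by Isopi and Newman [IN]. Hanin and Paouris [HP] proved non-asymptotic results for Gaussian entries. For entries with a bounded density and a finite fourth moment, Hanin and Jiang [HJ] locate $\lambda_1+\dots+\lambda_k$ to within $O(\log ek)$. They deduce that the empirical law of the $s_k(B_N)^{2/N}$ is within $O(N^{-1/2}+\sqrt{\log n/n})$ of uniform in Kolmogorov distance, and they leave finer behaviour open. Drogin [Dr] bounds gaps between exponents from below for smooth laws.

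### New results

Below, $c,C,n_0>0$ depend only on $K$, and $n\ge n_0$.

**Theorem 1.** For all $1\le k\le n$, $N\ge1$ and $\varepsilon\ge0$,
$$
\begin{aligned}
&\mathbb P\Big(|\lambda_k(N)-\mu_k|>\frac{Ck\log^{10}n}{n^2}+\frac{C\log n}{N}+\varepsilon\Big)\\
&\qquad\le Cn\exp\Big(-cN\min\Big\{\frac{d\varepsilon^2}{\log^8n},\frac{\varepsilon}{\log n}\Big\}\Big)+e^{-cn}+Ne^{-cnd}.
\end{aligned}\tag{1}
$$
For $k\le cn$, the first term on the right may be replaced by $Cn\exp(-cNn\varepsilon^2/k)$.

The next two theorems show that the range of $N$ and the error term have the right order.

**Theorem 2.** We have $\mathbb P(\operatorname{rank}B_N<k)\le Ne^{-cnd}$. Conversely, if $\xi$ has an atom of mass $p$ and $k\ge2$, then $\mathbb P(\operatorname{rank}B_N\ge k)\le\exp(-Np^{2nd})$. For random signs and even $n$, $\mathbb P(B_{2N}\ne0)\le\exp(-N4^{-n^2})$.

**Theorem 3.** Suppose also that $\xi$ has a bounded density, and let the constants depend on the bound. Then (1) holds without its last two terms, and the Lyapunov exponents $\gamma_k=\lim_N\lambda_k(N)$ satisfy
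$$|\gamma_k-\mu_k|\le \frac{Ck\log^{10}n}{n^2},\qquad \Big|\sum_{k=1}^n(\gamma_k-\mu_k)\Big|\ge\frac{|\mathbb E\xi^4-3|}{4}-o(1).$$
So when $\mathbb E\xi^4\ne3$, the error cannot be $o(k/n^2)$ uniformly in $k$.

**Corollary 4.** With no density assumption, each of the following holds with probability at least $1-n^{-9}$.

1. If $N\le e^{cnd}$, then
$$|\lambda_k(N)-\mu_k|\le C\Big(\frac{k\log^{10}n}{n^2}+\frac{\log^5n}{\sqrt{Nd}}+\frac{\log^2n}{N}\Big).$$
2. If $k$ is fixed and $n\log^{11}n\le N\le e^{cn^2}$, then $\lambda_k(N)=-(k+o(1))/(2n)$.
3. If $\log^{11}n\le N\le e^{cn}$, then $\lambda_n(N)=-\frac12\log(2n)-\frac12\gamma_{\rm Euler}+o(1)$.
4. For any $N$, the empirical law of the $s_k(B_N)^{2/N}$ has Kolmogorov distance at most $C(n^{-1}+N^{-1})\log^{10}n+Cn^{-2}\log N$ from the uniform law on $[0,1]$.

Parts 2 and 3 settle the two points left open in [Ng], and the range for the top exponents grows from $n^{cn}$ to $e^{cn^2}$. Part 4 squares the rate of [HJ], up to logarithms, and needs no density.

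The earlier results remain stronger in two respects. Heavier tails are allowed in [HJ]. For $k\le2$, the failure probability in [Ng] can be as small as $n^{-cn}$, whereas (1) stops at $e^{-cn}$.

### Method

As in [Ng, HJ], we write the exponent as a sum of one-step increments. Section 3 bounds the fluctuation of an increment by a reverse martingale in the number of rows. Section 4 computes its mean by comparing two determinants whose fourth-cumulant corrections nearly cancel. When $N$ is very large, many factors may be singular. Sections 5 and 6 show that they do little harm to the $k$-th exponent before time $e^{cnd}$.

## 2. Preliminaries

Put $L=\lceil\log^2n\rceil$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cL}$. This notion is stable under intersections of polynomially many events. We write $P_V$ for the orthogonal projection onto $V$, and $X$ for a matrix with i.i.d. entries $\xi$.

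We use four published results.

**(F1)** (Hanson–Wright, [RV2].) If $Z$ has independent, centred, variance-one subgaussian coordinates, then
$$\mathbb P(|Z^THZ-\operatorname{tr}H|>x)\le2\exp\big(-c\min\{x^2/\|H\|_{HS}^2,\ x/\|H\|\}\big).$$

**(F2)** ([Ve, Theorem 5.39].) If $X$ is $m\times n$ and $\dim V=k$, then with probability at least $1-2e^{-cy^2}$, all unit $x\in V$ satisfy $\big||Xx|-\sqrt m\big|\le C\sqrt k+y$.

**(F3)** ([RV1, Theorem 1.1].) $\mathbb P(s_n(A)\le x)\le Cnx+e^{-cn}$.

**(F4)** ([RV1, Lemmas 2.6, 3.6, 4.8], with a union bound over dyadic level sets.) There are $\nu_1,\nu_2>0$, depending only on $K$, with the following property. For unit $x$ let
$$D(x)=\inf\{\theta>0:\operatorname{dist}(\theta x,\mathbb Z^n)<\min(\nu_1\theta,\nu_2\sqrt n)\}.$$
If $X$ is $(n-L)\times n$, then with probability at least $1-e^{-cn}$, every unit $x$ with $D(x)\le n^{40}$ satisfies $|Xx|\ge c\min\{\sqrt n,\ n/D(x)\}$.

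If $\xi$ has density at most $\rho_\infty$, we also have the elementary bound
$$\mathbb P(s_n(A)\le x)\le2\rho_\infty n^3x.\tag{2}$$
Indeed, some row must be within $\sqrt n\,x$ of the span of the others, and a unit linear combination of $n$ copies of $\xi$ has density at most $\rho_\infty\sqrt n$.

**Flags.** A *$k$-flag* is a pair $F=(U,V)$ of subspaces $U\subset V\subset\mathbb R^n$ of dimensions $k-1$ and $k$. Let $v\in V$ be a unit vector orthogonal to $U$, and set
$$r(M,F)=\operatorname{dist}(Mv,MU)=\min_{x\in v+U}|Mx|,\qquad \omega(F)=\max_a|P_Ve_a|^2\in[1/n,1].$$
The number $r(M,F)$ lies between the extreme singular values of $M|_V$. If $M$ is injective on $V$, put $MF=(MU,MV)$; then
$$r(M'M,F)=r(M',MF)\,r(M,F).\tag{3}$$
Otherwise put $MF=F$.

Given an orthonormal basis $v_1,\dots,v_k$ of $V$, let $F^{i}=(V\cap v_i^\perp,V)$. For $i\ge k$ let $\hat F^{i}=(\mathbb R^{k-1},\mathbb R^{k-1}\oplus\mathbb Re_i)$. Then
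$$n^{-1/2}\min_ir(M,F^{i})\le s_{\min}(M|_V)\le s_k(M)\le n^{1/2}\max_ir(M,\hat F^{i}).\tag{4}$$
The first inequality holds because a unit vector in $V$ has a coordinate of size at least $n^{-1/2}$. The last follows from $s_k(M)\le\|M-P_{M\mathbb R^{k-1}}M\|_{HS}$.

**Truncation.** Fix a small $c_0>0$. Let $\tau_k=1/2$ for $k\le c_0n$ and $\tau_k=e^{-c_0n}$ otherwise. Define
$$\zeta(A,F)=\log\max\{r(A,F),\tau_k\}.$$
By (F2) and (F3), for every $k$-flag and every $x\ge0$,
$$\mathbb P(r(A,F)<\tau_k)\le e^{-cn},\qquad \mathbb P(|\zeta(A,F)-\mu_k|>C\log n+x)\le e^{-x}.\tag{5}$$

## 3. The fluctuation of one increment

Fix a $k$-flag $F=(U,V)$ and write $d_m=m-k+1$.

**Lemma 5.** Let $X$ be $m\times n$, where $n\le m\le n^2$ and $d_m\ge L$. Then w.o.p. $|Xx|^2\ge c(d_m^2/m)|x|^2$ for all $x\in V$.

*Proof.* We adapt the distance method of [RV1]. Partition the columns into at most $Cm/d_m$ blocks of size at most $c_1d_m$, with $c_1$ small. For a block $I$, let $\Pi$ project onto the orthogonal complement of $\{X_{I^c}x_{I^c}:x\in V\}$. Then $\Pi$ is independent of $X_I$, it has rank $\varrho\ge d_m-1$, and $\Pi Xx=\Pi X_Ix_I$ for $x\in V$.

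For a fixed unit $y\in\mathbb R^I$, (F1) gives $\big||\Pi X_Iy|^2-\varrho\big|\le\varrho/4$, except with probability $2e^{-cd_m}$. A $1/4$-net of size $9^{|I|}$ extends this w.o.p. to all unit $y$, with $\varrho/2$ in place of $\varrho/4$. Hence $|Xx|^2\ge\varrho|x_I|^2/2$ on $V$. Sum over the blocks. ∎

Let $X_a$ denote row $a$ of a square $X$. If $X$ is injective on $V$, then $|P_{XV}e_a|\le|P_VX_a|/s_{\min}(X|_V)$. Also $|P_VX_a|^2\le CkL$ w.o.p. So Lemma 5 gives
$$\mathbb E\,\omega(AF)\le CkL/n\tag{6}$$
for $k\le n/2$. For larger $k$, (6) is trivial.

**Lemma 6.** If $d\ge L^3$, then w.o.p. $|\log r(A,F)-\mu_k|\le CL^2/\sqrt d$.

*Proof.* Extend the rows of $\sqrt nA$ to an i.i.d. sequence $X_1,\dots,X_{n^2}$, and put
$$r_m^2=\min_{x\in v+U}\sum_{i\le m}\langle X_i,x\rangle^2 .$$
Fix $n<m\le n^2$ and let $X$ consist of the first $m$ rows. Let $\Pi=P_{(XU)^\perp}$ and $z=\Pi Xv$, so that $|z|=r_m$. Let $H=O(O^TX^TXO)^{-1}O^T$, where the columns of $O$ form an orthonormal basis of $U$. (If $k=1$, then $H=0$.)

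A superscript $(i)$ denotes deletion of row $i$, and $x^{(i)}\in v+U$ is the corresponding minimizer. By Lemma 5, w.o.p. all these inverses exist and, with $h=Cm/d_m^2$,
$$\|H^{(i)}\|\le h,\qquad |x^{(i)}|^2\le hr_m^2 .$$
The Sherman–Morrison formula gives the usual leave-one-out identities
$$\Pi_{ii}^{-1}=1+X_i^TH^{(i)}X_i,\qquad z_i=\Pi_{ii}\langle X_i,x^{(i)}\rangle,\qquad y_{m,i}:=1-\frac{(r_m^{(i)})^2}{r_m^2}=\frac{z_i^2}{\Pi_{ii}r_m^2}.$$

Put $\Lambda=1+\operatorname{tr}H$. The matrix $H^{(i)}-H$ has rank at most one and lies between $0$ and $H^{(i)}$, so its trace is at most $h$. By (F1), w.o.p.
$$\Pi_{ii}^{-1}=\Lambda+O\big(L(\sqrt{h\Lambda}+h)\big)\quad\text{for all }i.$$
The $\Pi_{ii}$ have average $d_m/m$, so $m/d_m$ satisfies the same estimate. Since $h\le CL^{-3}m/d_m$, it follows that $\Lambda\le3m/d_m$, and then that
$$\Pi_{ii}^{-1}=\frac m{d_m}\big(1+O(L/\sqrt{d_m})\big).$$
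Also $\langle X_i,x^{(i)}\rangle^2\le L|x^{(i)}|^2$ w.o.p. Therefore, w.o.p.,
$$\max_iy_{m,i}\le \frac{CL}{d_m},\qquad \bar y_m:=\frac1m\sum_iy_{m,i}=\frac1{d_m}+O(Ld_m^{-3/2}).\tag{7}$$

Let $\mathcal G_m$ be the σ-field of events invariant under permutations of the first $m$ rows. It contains the event (7). Let $\mathbf 1_m$ be the indicator of that event. The variable $(y_{m,m}-\bar y_m)\mathbf 1_m$ is $\mathcal G_{m-1}$-measurable, is bounded by $CL/d_m$, and has conditional mean zero given $\mathcal G_m$. By Azuma's inequality, the sum of these variables over $m$ is $O(L^{3/2}/\sqrt d)$ w.o.p. Thus
$$\log\frac{r_n^2}{r_{n^2}^2}=\sum_{m=n+1}^{n^2}\log(1-y_{m,m})=\log\frac d{n^2}+O(L^2/\sqrt d).$$
Finally, $r_{n^2}^2=n^2(1+O(n^{-1/2}))$ w.o.p. by (F2), and $r(A,F)=r_n/\sqrt n$. ∎

## 4. The mean of one increment

**Proposition 7.** For every $k$-flag $F$, $\ |\mathbb E\zeta(A,F)-\mu_k|\le CL^4\omega(F)/n$.

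*Proof.* Write $\omega=\omega(F)$.

**Step 0: smoothing.** Let $\eta=n^{-20}$ and $\tilde A=\sqrt{1-\eta^2}A+\eta A'$, where $A'$ is an independent normalized Gaussian matrix. Outside an event of probability $O(n^{-7})$ we have $s_n(A)\ge n^{-8}$, $\|A\|,\|A'\|\le n$ and $r(A,F)\ge\tau_k$. In that case $|\tilde Ax|/|Ax|=1+O(n^{-11})$ for all $x\neq0$.

By (2), (5) and (F2), both $\zeta(A,F)$ and $\log r(\tilde A,F)$ have $L^2$ norm $O(\log n)$. By Cauchy–Schwarz, their means differ by $O(n^{-3})$.

So we replace $\xi$ by its smoothed version, which is still uniformly subgaussian, and estimate $\mathbb E\log r(X,F)-\mathbb E\log\chi_d$ with $X=\sqrt n\tilde A$.

**Step 1: two determinants.** Append $d$ independent standard Gaussian columns to $X$. Call the resulting rows $Z_1,\dots,Z_n\in\mathbb R^n\oplus\mathbb R^d$, and let $Z$ be a further copy. Its characteristic function satisfies
$$|\varphi_Z(y)|\le e^{-\eta^2|y|^2/2}.\tag{8}$$
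The spaces $E^+=V\oplus\mathbb R^{d-1}$ and $E^-=U\oplus\mathbb R^d$ have dimension $n$, and both are hyperplanes of $V\oplus\mathbb R^d$.

Let $P_j^\pm$ project onto $E^\pm\cap\{Z_1,\dots,Z_{n-j}\}^\perp$. Almost surely these projections have rank $j$, and their ranges lie in a common space of dimension $j+1$. Hence
$$\sum_a|(P_j^+)_{aa}-(P_j^-)_{aa}|\le2.\tag{9}$$

We compute the absolute determinant of the enlarged matrix on $E^\pm$ in two ways. By rows, as in Girko's method (see [NV]), it equals $\prod_j|P_j^\pm Z_{n-j+1}|$. By columns, it has the law of $\operatorname{vol}(X|_V)\chi_1\cdots\chi_{d-1}$ on $E^+$, and of $\operatorname{vol}(X|_U)\chi_1\cdots\chi_d$ on $E^-$. Here vol is the product of the singular values.

For a fixed projection $P$ of rank $j$, put
$$\Delta(P)=\mathbb E\log|PZ|-\mathbb E\log\chi_j .$$
This is $O(\log n)$, because $\langle Z,u\rangle$ has density at most $1/\eta$ for every unit $u$. The ratio of the two volumes is $r(X,F)$, so
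$$\mathbb E\log r(X,F)-\mathbb E\log\chi_d=\sum_{j=1}^n\mathbb E\big[\Delta(P_j^+)-\Delta(P_j^-)\big].\tag{10}$$

**Step 2: delocalization.** We claim that w.o.p., with $\beta=CL\omega/n$,
$$(P_j^\pm)_{aa}\le\beta j\qquad\text{for all }j\text{ and all }a\le n.\tag{11}$$
Drop the sign and put $q_j=(P_j)_{aa}$, so $q_n\le\omega$. Let $w$ be a unit vector in the range of $P_j$ parallel to $P_je_a$. Then
$$q_{j-1}=q_j(1-y),\qquad y=\frac{\langle w,Z_{n-j+1}\rangle^2}{|P_jZ_{n-j+1}|^2}\in[0,1].$$
Condition on the previous rows. By (F1), $\mathbb Ey^2\le Cj^{-2}+2e^{-cj}\le Cj^{-2}$. By Cauchy–Schwarz,
$$|\mathbb Ey-1/j|=j^{-1}\big|\mathbb E\,y\,(j-|P_jZ_{n-j+1}|^2)\big|\le Cj^{-3/2}.$$
Using $(1-y)^L\le1-Ly+L^2y^2/2$, we get
$$\mathbb E(1-y)^L\le\exp(-L/j+CLj^{-3/2}+CL^2j^{-2}).$$
Iterating gives $\mathbb Eq_j^L\le(C\omega j/n)^L$ for $j\ge L$. Markov's inequality, together with $q_j\le q_L$ for $j<L$, proves (11).

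**Step 3: no arithmetic structure.** We claim that w.o.p. every unit vector $u=(x,y)\in\mathbb R^n\oplus\mathbb R^d$ orthogonal to $Z_1,\dots,Z_{n-L}$ satisfies
$$|\varphi_Z(\theta u)|\le e^{-c\min(\theta^2,n)}\qquad(0\le\theta\le n^{30}).\tag{12}$$
This covers the ranges of $P_j^\pm$ for $j<L$.

Let $\bar\xi$ be the difference of two independent copies of $\xi$. The inequality $|z|\le e^{-(1-|z|^2)/2}$, applied to the characteristic function of $\xi$, gives
$$|\varphi_Z(\theta u)|\le\exp\big(-\theta^2|y|^2/2-4\,\mathbb E\operatorname{dist}(\theta\bar\xi x/2\pi,\mathbb Z^n)^2\big).$$
Moreover $\mathbb P(1\le|\bar\xi|\le C_1)\ge c$ for a suitable $C_1$. So (12) holds if $|x|<1/2$, and also if $|x|\ge1/2$ and $D(x/|x|)>C_1\theta$.

In the remaining case, write the first $n-L$ rows as $(X',G')$. On the events of (F4) and (F2),
$$c\min\{\sqrt n,n/\theta\}\le|X'x|=|G'y|\le C\sqrt n|y| .$$
The Gaussian factor then gives (12).

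**Step 4: expansion of $\Delta$.** Let $P$ have rank $j$, with $P_{aa}\le\beta j$ for $a\le n$. If $j<L$, assume also that (12) holds on the range of $P$. With $\kappa=\mathbb E\xi^4-3$, we claim that
$$\Delta(P)=-\frac{\kappa}{4j(j+2)}\sum_{a\le n}P_{aa}^2+O\big(\beta/j+\beta^2L^2+n^{-10}\big).\tag{13}$$

Let $g$ be a standard Gaussian vector and $u=Pg/|Pg|$. Frullani's integral and the identity $\mathbb Ee^{-s^2|PZ|^2/2}=\mathbb E\varphi_Z(sPg)$ give
$$\Delta(P)=\int_0^\infty\big(\mathbb Ee^{-s^2|Pg|^2/2}-\mathbb Ee^{-s^2|PZ|^2/2}\big)\frac{ds}s=\mathbb E\int_0^\infty h_u(\theta)\,d\theta,\tag{14}$$
where $h_u(\theta)=(e^{-\theta^2/2}-\operatorname{Re}\varphi_Z(\theta u))/\theta$. We have $h_u(\theta)=O(\theta)$ near zero, so (8) gives $\int|h_u|=O(\log n)$ uniformly in $u$. This justifies Fubini, and it lets us discard events of probability $e^{-cL}$.

Split the last integral at $\Theta$, where $\Theta=L$ if $j<L$ and $\Theta=L|Pg|/\sqrt j$ otherwise.

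*The part $\theta>\Theta$ contributes $O(n^{-10})$.* For $j<L$, use (12) up to $n^{30}$ and (8) beyond. For $j\ge L$, this part equals the first integral in (14) restricted to $s>L/\sqrt j$. There each expectation is at most $e^{-cL}$ by (F1), and at most $1/(\eta s)$ by (8). Again split at $n^{30}$.

*The part $\theta\le\Theta$.* Put $\alpha=\max_{a\le n}|u_a|$ and $m_i=\sum_{a\le n}u_a^i$. The vector $u$ is uniform on the unit sphere of the range of $P$. So w.o.p. $\alpha^2\le\beta L\le CL^2/n$, and also $L/2\le\Theta\le2L$.

For $\theta\le2L$, Taylor expansion of the cumulant function gives $\varphi_Z(\theta u)=e^{-\theta^2/2+R+iI}$, with real $R$ and $I$ satisfying
$$R=\kappa\theta^4m_4/24+O(\theta^6\alpha^4),\qquad I=O(\theta^3|m_3|+\theta^5\alpha^3).$$
Both are $o(1)$, since $|m_3|\le\alpha$ and $m_4\le\alpha^2$. Now $e^R\cos I=1+R+O(R^2+I^2)$ and $\int_0^\infty\theta^3e^{-\theta^2/2}d\theta=2$. Hence
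$$\int_0^\Theta h_u=-\kappa m_4/12+O(m_3^2+\beta^2L^2+e^{-L}).$$
Wick's formula, with all sums over indices at most $n$, gives
$$\mathbb Em_4=\frac{3\sum_aP_{aa}^2}{j(j+2)},\qquad \mathbb Em_3^2=\frac{\sum_{a,a'}(9P_{aa}P_{aa'}P_{a'a'}+6P_{aa'}^3)}{j(j+2)(j+4)}\le\frac{15\beta}j .$$
For the inequality, use $\|P\|\le1$, $\sum P_{aa}^2\le\beta j^2$, $|P_{aa'}|\le\beta j$ and $\sum P_{aa'}^2\le j$. This proves (13).

**Step 5: cancellation.** By (9) and (11), w.o.p.
$$\Big|\sum_{a\le n}\big((P_j^+)_{aa}^2-(P_j^-)_{aa}^2\big)\Big|\le4\beta j .$$
So (10) is $O(\beta\log n+n\beta^2L^2+n^{-9})=O(L^4\omega/n)$. ∎

## 5. Many tiny singular values

The bound $\mathbb P(\operatorname{corank}A\ge\ell)\le e^{-cn\ell}$ is due to Rudelson [Ru] for $\ell\le c\sqrt n$; see [DSW] for singular values in that range. For all $\ell$, it is due to Hunter, Kwan, Sauermann and Sawhney [HKSS] for signs, and to Polavarapu [Po] in general. We need a version for small singular values, valid for all $\ell$.

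**Proposition 8.** There is $b_0>0$ such that for $0<b\le b_0$, $n\ge n_0(b,K)$ and $\delta=\exp(-e^{bn})$,
$$\mathbb P(s_{n-\ell+1}(A)\le\delta)\le e^{-20bn\ell}\qquad(1\le\ell\le n).$$

We follow the swapping strategy of [KKS, HKSS], with ellipsoids in place of subspaces. The comparison inequality that it requires comes here from an integration by parts.

In this section $X_1,\dots,X_n$ are the columns of $X=\sqrt nA$. Let $f(x)=1-\mathbb E\cos(x\bar\xi)$, with $\bar\xi$ the difference of two independent copies of $\xi$, and let $\Phi(\theta)=\sum_{a\le n}f(\theta_a)\in[0,n]$.

Let $Y$ have characteristic function $e^{-\Phi/4}$. Its coordinates are independent sums of Poisson$(1/4)$ many copies of $\bar\xi$. For $Q\succeq0$, put $\rho(Q)=\mathbb Ee^{-Y^TQY/2}$.

**Lemma 9.** There is $c_*\in(0,1)$ such that, if $Q$ has at least $\ell\ge0$ eigenvalues of size at least $e^{2n}$, then
$$\mathbb Ee^{-X_1^TQX_1/2}\le e^{-c_*\ell}\rho(Q),\qquad\rho(Q)\le e^{-c_*\ell}.$$

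*Proof.* Let $\theta\sim N(0,Q)$ and $p(s)=\mathbb Ee^{-s\Phi(\theta)}$. Then $p(0)=1$, $p(1/4)=\rho(Q)$, and $\mathbb Ee^{-X_1^TQX_1/2}\le p(1/2)$. By Cauchy–Schwarz,
$$(f')^2\le4f,\qquad f''\ge2-(2f\,\mathbb E\bar\xi^4)^{1/2}\ge1-Cf .$$
Let $w_1,\dots,w_\ell$ be orthonormal eigenvectors for the large eigenvalues. Apply Gaussian integration by parts to $(\partial_{w_i}\Phi)e^{-s\Phi}$, which is bounded by $2\sqrt n$. For $0\le s\le1/2$ this gives
$$\mathbb E\big[(\partial_{w_i}^2\Phi-s(\partial_{w_i}\Phi)^2)e^{-s\Phi}\big]\le2\sqrt n\,e^{-n}\le p(s)/2 .$$
With $P=\sum_iw_iw_i^T$, we have
$$\sum_i\partial_{w_i}^2\Phi=\sum_aP_{aa}f''(\theta_a)\ge\ell-C\Phi,\qquad \sum_i(\partial_{w_i}\Phi)^2\le4\Phi .$$
Summing over $i$ yields $-p'(s)\ge c\ell\,p(s)$. Integrate over $[0,1/4]$ and over $[1/4,1/2]$. ∎

*Proof of Proposition 8.* We use two facts from linear algebra.

- If $S=MM^T$ is invertible, then $x^TS^{-1}x=\min\{|y|^2:My=x\}$.
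- If $\Gamma$ is $n\times m$ of rank $m$, and the row set $I$ maximizes $|\det\Gamma_I|$, then all entries of $\Gamma\Gamma_I^{-1}$ lie in $[-1,1]$. This is Cramer's rule.

Take $b_0\le c_*/100$. Put $\delta_1=\sqrt n\delta$, $S=\delta_1^2\mathrm{Id}+XX^T$ and $J=\lfloor bn/2\rfloor$. For $0\le i\le J$ let
$$R_i=\exp(4^in^3)\le\delta^{-1/2},\qquad p_i=\rho(R_i^{-2}S^{-1}).$$
The $p_i$ are nondecreasing. We work on the event that $s_{n-\ell+1}(X)\le\delta_1$ and $\|X\|\le n^2$. The second condition fails with probability at most $e^{-cn^4}$.

**Case 1: $p_0\le e^{-40bn}$.** Let the columns of $\Gamma$ be the last $\ell$ right singular vectors of $X$, and choose $I$ as above. The columns of $X\Gamma\Gamma_I^{-1}$ have norm at most $\delta_1\sqrt n$. So, with $S_I=\delta_1^2\mathrm{Id}+\sum_{l\notin I}X_lX_l^T$,
$$X_l^TS_I^{-1}X_l\le2n\qquad(l\in I).$$
Also $\rho(S_I^{-1}/n)\le p_0\le e^{-40bn}$. The condition $\rho(S_I^{-1}/n)\le e^{-40bn}$ involves only the columns outside $I$. Given those columns, Lemma 9 shows that each displayed inequality has probability at most $e^{1-40bn}$, independently. Summing over $I$, this case has probability at most $(en\,e^{-40bn})^\ell$.

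**Case 2: $p_0>e^{-40bn}$.** Then $p_{i+1}\le e^{100}p_i$ for some $i<J$. Fix $i$, call the resulting event $\mathcal E_i$, and put $R=R_i$ and $m=\lfloor n/2\rfloor$.

Given $X\in\mathcal E_i$, tilt the law of $Y$ by the density $p_i^{-1}\exp(-Y^TS^{-1}Y/2R^2)$, which is at most $e^{40bn}$. With probability at least $1/2$, independent tilted samples $Y_1,\dots,Y_m$ satisfy, for every $j$,
$$Y_j^TS^{-1}Y_j\le n^2R^2,\quad|Y_j|\le e^n,\quad\operatorname{dist}(Y_j,\operatorname{span}(Y_1,\dots,Y_{j-1}))\ge e^{-n}.\tag{15}$$
Indeed, the three failure probabilities are at most $e^{40bn}$ times $e^{-n^2/2}$, $ne^{-2n}$ and $e^{1/2-c_*n/2}$ respectively. The last bound is Lemma 9, with $Q$ equal to $e^{2n}$ times a projection. Thus on $\mathcal E_i$, for *untilted* samples independent of $X$,
$$1\le2p_i^{-m}\,\mathbb P_Y\big((15)\text{ holds}\big).\tag{16}$$

Suppose that $\mathcal E_i$ and (15) hold. The matrix $\mathbf Y=(Y_1,\dots,Y_m)$ satisfies
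$$s_m(\mathbf Y)\ge e^{-nm}/(ne^n)^{m-1}\ge e^{-2n^2}.$$
We can write $\mathbf Y=X\Gamma+\delta_1\Gamma'$ with $\|\Gamma'\|\le n^2R$. Hence $s_m(\Gamma)\ge e^{-2n^2}/(2n^2)$. Choose $I$ for $\Gamma$ as above. Then $\|\Gamma_I^{-1}\|\le n/s_m(\Gamma)\le e^{3n^2}$, and
$$X_I=\mathbf Y\Gamma_I^{-1}-X_{I^c}\Gamma_{I^c}\Gamma_I^{-1}-\delta_1\Gamma'\Gamma_I^{-1}.$$
The coefficient vectors on the right have norm at most $R^2$. So, with $S_I'=S_I+\mathbf Y\mathbf Y^T$, every $X_l$ with $l\in I$ lies in the ellipsoid
$$\Omega_I=\{x:x^T(S_I')^{-1}x\le R^4\}.$$

Let $\pi_I$ be the probability that a fresh column lies in $\Omega_I$. By (15), $S_I'\preceq R^4S$, so $\Omega_I\subset\{x:x^TS^{-1}x\le R_{i+1}^2\}$. The matrix $R_{i+1}^{-2}S^{-1}$ has $\ell$ eigenvalues of size at least $1/(2n\delta)\ge e^{2n}$. Lemma 9 therefore gives
$$\pi_I\le e^{1/2-c_*\ell}p_{i+1}\le e^{101-c_*\ell}p_i .$$
Insert this into (16) and take expectations:
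$$\mathbb P(\mathcal E_i)\le2e^{(101-c_*\ell)m}\sum_{|I|=m}\mathbb E\Big[\pi_I^{-m}\,\mathbf 1\{\pi_I>0,\ X_l\in\Omega_I\ \forall l\in I\}\Big].$$
For fixed $I$, the set $\Omega_I$ is independent of $X_I$, so each expectation is at most $1$. Hence Case 2 has probability at most $J2^{n+1}e^{(101-c_*\ell)m}$. This is at most $e^{-c_*n\ell/4}$ once $\ell\ge\ell_0$, where $\ell_0$ depends only on $c_*$.

The two cases prove the proposition for $\ell\ge\ell_0$. For $\ell<\ell_0$ it follows from (F3), after decreasing $b_0$. ∎

## 6. Surviving the singular factors

Fix $b\le b_0$ so small that the first probability in (5) is at most $e^{-7bn}$. Put
$$\delta=\exp(-e^{bn}),\qquad T=\lceil e^{3bn}\rceil,\qquad W=nT,\qquad\mathcal F_s=\sigma(A_1,\dots,A_s).$$

**Proposition 10.** Let $V_s$, $s\ge0$, be $\mathcal F_s$-measurable subspaces of dimension $k$, and fix $t\ge W$. With probability at least $1-e^{-cnd}$, we have $\|A_u\|\le n$ for $t-W<u\le t$, and some $s\in[t-W,t-1]$ satisfies
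$$|A_t\cdots A_{s+1}x|\ge\tfrac14\delta^W|x|\qquad\text{for all }x\in V_s .$$

The idea is that a long run of invertible factors contracts the vectors that are about to be killed faster than it contracts any vector of $V_s$. This is in the spirit of the classical regularity theory of stationary measures [BQ].

*Proof.* Let $\ell_u$ be the number of singular values of $A_u$ that are at most $\delta$, except that $\ell_u=n$ if $\|A_u\|>n$. By Proposition 8 and (F2), $\mathbb Ee^{10bn\ell_u}\le1+3e^{-10bn}$. So, with $j=\lfloor e^{-6}d\rfloor$,
$$\mathbb P\Big(\sum_{t-W<u\le t}\ell_u>j\Big)\le2e^{-10bn(j+1)}\le e^{-cnd}.\tag{17}$$
When the sum is at most $j$, the norm bounds hold, and if $j=0$ we can take $s=t-1$. So assume $j\ge1$.

Split $(t-W,t]$ into $n$ blocks of length $T$. Call a block *clean* if $\ell_u=0$ throughout it. Outside the event in (17), some block is clean.

Fix a block $(s,s+T]$ and let $M=A_{s+T}\cdots A_{s+1}$. For any $k'$ and any fixed $k'$-flag $F$, we claim
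$$\mathbb P\big(\text{the block is clean and }|\log r(M,F)-T\mu_{k'}|>T\big)\le e^{-n^3}.\tag{18}$$
On a clean block, (3) expresses $\log r(M,F)$ as a sum of $T$ increments in $[\log\delta,\log n]$. Clip the increments to this interval on the whole probability space. By Proposition 7, (5) and (F2), their conditional means are $\mu_{k'}+o(1)$. Azuma's inequality gives the bound $2\exp(-cTe^{-2bn})\le e^{-n^3}$. The same proof applies to $M^T$.

Let $M'=A_t\cdots A_{s+T+1}$, with the empty product equal to the identity. Let $q_1,\dots,q_j$ be its last $j$ right singular vectors, and let $\mathcal K$ be their span. The factors in the block are independent of $(V_s,M')$.

Apply (18) to $M$ with the $k$ flags of $V_s$ in (4). Apply it also to $M^T$ with the $(n-j+1)$-flags $(\mathcal K^\perp,\mathcal K^\perp\oplus\mathbb Rq_i)$. Since $\psi(x)-\log x$ is increasing, $\mu_k-\mu_{n-j+1}\ge\frac12\log(d/j)\ge3$. Thus, except with probability $2n^2e^{-n^3}$, every clean block satisfies
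$$s_{\min}(M|_{V_s})\ge n^{-1/2}e^{T(\mu_k-1)},\qquad\operatorname{dist}(M^Tq_i,M^T\mathcal K^\perp)\le e^{T(\mu_k-2)}\quad(i\le j).$$

Take a clean block. For $y\in\mathcal K$ and $w\in\mathcal K^\perp$ we have $\langle y,q_i\rangle=\langle M^{-1}y,M^T(q_i+w)\rangle$. Therefore
$$|y|\le\sqrt n\,e^{T(\mu_k-2)}|M^{-1}y|\qquad(y\in\mathcal K).$$
Let $x\in V_s$ be a unit vector, and write $Mx=y+z$ with $y\in\mathcal K$ and $z\perp\mathcal K$. Suppose $|z|<\delta^T/4$. Since $s_n(M)\ge\delta^T$, we get $|z|\le|Mx|/4$ and $|M^{-1}y|\le5/4$. The latter gives $|y|\le\frac54ne^{-T}|Mx|\le|Mx|/2$, a contradiction. Hence $|z|\ge\delta^T/4$.

Finally, the inequality $s_{n-a-a'}(M_1M_2)\ge s_{n-a}(M_1)s_{n-a'}(M_2)$ and the bound $\sum\ell_u\le j$ give $s_{n-j}(M')\ge\delta^{t-s-T}$. So
$$|M'Mx|\ge s_{n-j}(M')|z|\ge\delta^W/4 .\qquad∎$$

## 7. Proofs of the main results

### Proof of Theorem 1

By (4) and a union bound over $n+1$ flags, it suffices to treat $N^{-1}\log r(B_N,F_0)$ for a fixed $k$-flag $F_0$. Define
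$$F_t=A_tF_{t-1}=(U_t,V_t),\qquad r_t=r(A_t,F_{t-1}),\qquad\zeta_t=\zeta(A_t,F_{t-1}).$$

**The cost of truncation.** We claim that, except with probability $e^{-cn}+Ne^{-cnd}$,
$$s_{\min}(A_t|_{V_{t-1}})\ge\exp(-e^{5bn})\qquad\text{for all }t\le N.\tag{19}$$
For $t\le W$, use Proposition 8 with $\ell=1$ and a union bound. For $t>W$, use Proposition 10. The product appearing there is injective on $V_s$, so $V_{t-1}=A_{t-1}\cdots A_{s+1}V_s$. The left side of (19) is therefore at least $(\delta/n)^W/4\ge\exp(-e^{5bn})$.

On the event (19), identity (3) gives
$$0\le\sum_{t\le N}\zeta_t-\log r(B_N,F_0)\le e^{5bn}\,\#\{t\le N:r_t<\tau_k\}.$$
The right side has mean at most $Ne^{-2bn}$. So it is at most $N/n^2$, except with probability $e^{-bn}$.

**Concentration.** Proposition 7 and (6) give
$$\big|\mathbb E[\zeta_t-\mu_k\mid\mathcal F_{t-2}]\big|\le \epsilon_k:=CkL^5/n^2\qquad(t\ge2),$$
and $|\mathbb E\zeta_1-\mu_k|\le1$.

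Put $\sigma=CL^2/\sqrt d$. For every flag, $\mathbb P(|\zeta-\mu_k|>\sigma)\le n^{-10}$. This follows from Lemma 6 and (5) if $d\ge L^3$, and from (5) alone otherwise. Combining it with (5) and Cauchy–Schwarz gives
$$\mathbb E\big[(\zeta-\mu_k)^2e^{|\theta||\zeta-\mu_k|}\big]\le C\sigma^2\qquad(|\theta|\le c/\log n).$$
Since $e^x\le1+x+x^2e^{|x|}$, for such $\theta$ and $t\ge2$ we obtain
$$\mathbb E\big[e^{\theta(\zeta_t-\mu_k)}\mid\mathcal F_{t-2}\big]\le\exp(|\theta|\epsilon_k+C\theta^2\sigma^2).\tag{20}$$
For $t=1$ the same bound holds unconditionally, with $1$ in place of $\epsilon_k$. Apply Chernoff's method separately to the even and the odd times:
$$\mathbb P\Big(\Big|\sum_{t\le N}(\zeta_t-\mu_k)\Big|>N\epsilon_k+1+N\varepsilon\Big)\le4\exp\Big(-cN\min\Big\{\frac{\varepsilon^2}{\sigma^2},\frac\varepsilon{\log n}\Big\}\Big).$$
This proves (1).

For $k\le c_0n$ we have $|\zeta|\le2|r-1|$ and $\mu_k=O(k/n)$. By (F2), $\zeta-\mu_k$ has subgaussian norm $O(\sqrt{k/n})$, uniformly in the flag. Then (20) holds for all real $\theta$ with $\sigma^2=k/n$, which gives the second assertion. ∎

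### Proof of Theorem 2

By (17) with $t=W$, we have $\operatorname{rank}B_W\ge n-j\ge k$, except with probability $e^{-cnd}$. Choose $V_s$ measurably, inside the image of $B_s$ whenever that image has dimension at least $k$. If the rank is at least $k$ at all times before $t$, the conclusion of Proposition 10 keeps it so at time $t$. A union bound proves the first assertion.

For the converse, suppose that $d+1$ given rows of one factor consist entirely of the atom. This has probability at least $p^{2nd}$, and it forces the rank to be at most $k-1$. For signs and even $n$, there is a pair of sign matrices with product zero. Each disjoint pair of consecutive factors equals this pair, up to normalization, with probability $4^{-n^2}$. ∎

### Proof of Theorem 3

The factors are almost surely invertible. By (2) and (F2), the second bound in (5) holds for the untruncated increment $\zeta=\log r$. Proposition 7 and the derivation of (20) then apply to this increment unchanged, and the truncation step is not needed. This proves (1) without its last two terms.

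The limits $\gamma_k$ exist by [FK], applied to exterior powers. Letting $N\to\infty$ gives the upper bound.

For the lower bound, $\sum_k\gamma_k=\mathbb E\log|\det A|$ by the law of large numbers. The logarithm of the determinant is a sum of $n$ terms $\log r(A,F)$, so the smoothing in Step 0 changes its mean by $O(n^{-2})$. Take $k=n$ in Section 4, so that $E^+=\mathbb R^n$. Step 1 and (13) give
$$\sum_k(\gamma_k-\mu_k)=-\frac{\mathbb E\xi^4-3}4\sum_{j=1}^n\frac{\mathbb E\sum_{a\le n}(P_j^+)_{aa}^2}{j(j+2)}+o(1).$$
Since $\sum_{a\le n}(P_j^+)_{aa}=j$, Cauchy–Schwarz shows that the sum over $j$ is at least $n^{-1}\sum_jj/(j+2)=1-o(1)$. ∎

### Proof of Corollary 4

In Theorem 1, take $\varepsilon=C(\log^5n/\sqrt{Nd}+\log^2n/N)$ and decrease $c$. This gives part 1 with failure probability at most $n^{-10}$.

Part 2 follows because $\mu_k=-k/(2n)+O(k^2/n^2)$. Part 3 follows because $\psi(1/2)=-\gamma_{\rm Euler}-2\log2$.

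For part 4 we may assume $N\ge\log^{10}n$, since otherwise the bound is trivial. Part 1 then gives
$$s_k(B_N)^{2/N}=\frac dn+O\big((n^{-1}+N^{-1})\log^{10}n\big)$$
simultaneously for all $k$ with $d\ge(\log N)/(cn)$. The remaining indices form a proportion $O(n^{-2}\log N)$. ∎
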